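\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\oi}{\omega_i^{\ast}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Optimal Eigenvalue Tolerance for Two-level Restricted Additive Schwarz Preconditioners based on MS-GFEM for Heterogeneous Helmholtz Problems}
\author{Claude}
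\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-level restricted additive Schwarz (RAS) preconditioner that Ma, Alber, Scheichl and Zhang derived from the multiscale spectral generalized finite element method (MS-GFEM) for Helmholtz problems with $L^\infty$ coefficients. Its convergence theory requires subdomains of size $H\lesssim k^{-1}$ and an eigenvalue tolerance $\rho\lesssim K^{-1}$, where $k$ is the wavenumber and $K$ is the norm of the discrete solution operator. We show that the coarse problem is stable as soon as $\rho\lesssim K^{-1/2}$. For nontrapping problems and mesh sizes $h\gtrsim k^{-2}$, the unchanged preconditioner therefore converges at a $k$-independent rate with $\rho\sim k^{-1/2}$, a scaling previously supported only by experiments. The exponent $1/2$ is optimal: for any larger order of tolerance there are admissible decompositions on which the number of GMRES iterations is unbounded.

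The restriction on $H$ cannot simply be dropped, since the Galerkin coarse problem can then be singular. We remove it by stabilizing the coarse solve and measuring the tolerance, now called $\varrho$, in a graph norm. The resulting method has an $h$-independent rate for all $H\gtrsim k^{-1}$. Without trapping this rate is $O(\varrho+\varrho^2/H)$, so that the tolerance need not depend on the wavenumber at all.
\end{abstract}

\noindent{\bf MSC Classes:} {\tt 65N30, 65N55, 65F10}

\section{Introduction}

Discretizing the Helmholtz equation at a large wavenumber $k$ produces large indefinite linear systems. A domain decomposition method for such a system scales only if it has a coarse problem that carries waves accurately across the domain. In heterogeneous media, coarse spaces are often assembled from the eigenfunctions of local problems whose eigenvalues exceed a tolerance. This tolerance governs the cost of the setup and the size of the coarse problem, so it is important to know how large it may be.

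The coarse space considered here is that of MS-GFEM \cite{BL,MAS}, whose eigenproblems are posed on local solutions of the homogeneous equation. Hu and Li \cite{HL} analysed a hybrid RAS preconditioner with such a space for constant coefficients. Ma, Alber, Scheichl and Zhang \cite{MASZ}, following \cite{SMS}, added oversampling and treated $L^\infty$ coefficients. Let $H$ be the subdomain size, $h$ the mesh size, $\rho$ the tolerance, and $K\lesssim1+kC_{\mathtt{stab}}$ the reciprocal of the discrete inf-sup constant. For $kH\sim 1$, their main theorem gives convergence of the Richardson iteration and of GMRES at the rate
\begin{equation}\label{eq:old}
\Lambda\sim(kh)^{-1/2}\rho,\qquad\text{provided that}\qquad H\lesssim k^{-1}\quad\text{and}\quad\rho\lesssim K^{-1}.
\end{equation}
The two conditions make the coarse Galerkin solution quasi-optimal, by the argument of Schatz \cite{Sch}. Quasi-optimality also underlies the theories in \cite{LXZZ,GS,GrS}. The $H_k$-GenEO theory \cite{CDFGL} allows large subdomains for the eigenproblems, and its condition on the eigenvalues again corresponds to $\rho\lesssim K^{-1}$. In \cite{PN} the stability of the coarse projection is an assumption.

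Two recent papers relax the resolution conditions for other coarse spaces. Galkowski, Spence and Tournier \cite{GST} gave the first analysis outside the quasi-optimal regime, and their work is the closest to ours in spirit. For piecewise smooth coefficients, subdomains of size $k^{-1}$, and piecewise polynomials of degree $p$ on a coarse mesh of size $H_c$, they prove an $O(\log k)$ iteration bound when $(kH_c)^{2p}K$ is small. Their experiments indicate that this condition is sharp. Fu, Gong, Li and Liao \cite{FGLL} consider constant coefficients and $kH\ll1$. Using a Schatz argument, they show that slightly more than $\frac12\log_2k$ levels of an edge multiscale space suffice, with a contraction bound that contains $(H/h)^{1/2}$.

For the MS-GFEM preconditioner there remains a gap between theory and practice. In \cite[Table~1]{MASZ}, the tolerance $2k^{-1/2}$ gives nearly the same iteration counts as $20k^{-1}$ in most cases, with smaller coarse spaces. The method also works well on subdomains much larger than $k^{-1}$, and the factor $(kh)^{-1/2}$ is not visible in the experiments. None of these observations follows from \eqref{eq:old}. We prove the following results.

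\begin{enumerate}
\item \emph{A square-root tolerance suffices} (Theorems~\ref{thm:galerkin} and \ref{thm:gmres}). If $kH$ and $\rho^2K$ are small, the preconditioner of \cite{MASZ} is well defined and has the rate
\[
\Lambda\lesssim\rho\mu+\rho K^{1/2}.
\]
Here $\mu=1$ for Dirichlet local solves, and $\mu\sim(kh)^{-1/2}$ for impedance local solves with $kH\sim1$. If the complex conjugates of the eigenfunctions on the boundary subdomains are included in the coarse space, then $\Lambda\lesssim\rho\mu+\rho^2K$. For $K\lesssim k$ and $h\gtrsim k^{-2}$, a small multiple of $k^{-1/2}$ is thus an admissible tolerance in all cases.

\item \emph{The square root is optimal} (Theorems~\ref{thm:lower} and \ref{thm:stagnation}). For arbitrary coefficients there are admissible decompositions on which the error operator has norm $\gtrsim\min\{1,\rho+\rho^2K\}$. For constant coefficients there are admissible decompositions on which the GMRES iteration count tends to infinity, however slowly $\rho^2k$ does.

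\item \emph{Subdomains of any size} (Theorem~\ref{thm:stab}). When $kH$ is not small, the Galerkin coarse problem can be singular even for $\rho=0$ (Proposition~\ref{prop:singular}). We replace it by a sparse system of twice the size that is always solvable. With the same impedance local solves, any $H\gtrsim k^{-1}$, and a tolerance $\varrho$ measured in a graph norm,
\[
\Lambda\lesssim\frac{\varrho K_{\loc}+\varrho^2K}{kH},
\]
where $K_{\loc}$ is the local counterpart of $K$. Without trapping this is $\varrho+\varrho^2/H$, which involves neither $k$ nor $h$.
\end{enumerate}

Our analysis differs from \cite{MASZ} in that it does not use quasi-optimality of the coarse solution. We show instead that its \emph{residual} is bounded by the best approximation error. The proof combines duality with a coercive shift of the operator, in the tradition of preasymptotic finite element analysis \cite{DW}, but needs no elliptic regularity. The stabilized coarse problem adapts Burman's primal--dual formulation \cite{Bur}, with residuals measured in a computable dual norm as in \cite{BLP}. Commutators with the partition of unity were used for Helmholtz preconditioners in \cite{GSZ,GS}; we need a version in a stronger norm.

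Section~\ref{sec:2} introduces MS-GFEM and proves the stability of its coarse problem. Section~\ref{sec:3} treats the preconditioners. Section~\ref{sec:4} contains the examples that give the lower bounds, and Section~\ref{sec:5} lists what remains open.

\section{MS-GFEM for discretized Helmholtz problems}\label{sec:2}

\subsection{Problem formulation and discretization}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope and let $k\ge1$. The problem is
\[
-\operatorname{div}(A\nabla u)-k^2V^2u=f\ \text{ in }\Omega,\qquad A\nabla u\cdot n-\ii k\beta u=g\ \text{ on }\partial\Omega .
\]

\begin{assumption}\label{ass:problem}
The coefficients are real, measurable and bounded. The matrix $A$ is symmetric and uniformly positive definite, $V\ge V_{\min}>0$, and $\beta\ge0$. The space $U$ consists of the complex continuous piecewise polynomials of degree $p$ on a quasi-uniform simplicial mesh of size $h\le k^{-1}$.
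\end{assumption}

For a union of elements $\omega$, define
\begin{align*}
b_\omega(u,v)&=\int_\omega\big(A\nabla u\cdot\nabla v-k^2V^2uv\big)-\ii k\int_{\partial\omega\cap\partial\Omega}\beta uv,&\cB_\omega(u,v)&=b_\omega(u,\bar v),\\
(u,v)_\omega&=\int_\omega\big(A\nabla u\cdot\nabla\bar v+k^2V^2u\bar v\big),&\|v\|_\omega^2&=(v,v)_\omega .
\end{align*}
We write $\|\cdot\|_{0,\omega}$ for the $L^2$ norm and omit $\omega$ when it equals $\Omega$. Constants hidden in $\lesssim$ and $\sim$ depend only on $\Omega$, $p$, the coefficient bounds, the mesh regularity, and the constants in Assumption~\ref{ass:dd} below.

The bilinear form $b$ is symmetric. The multiplicative trace inequality gives $k\|v\|_{0,\partial\Omega}^2\lesssim\|v\|^2$, and hence $|b(u,v)|\lesssim\|u\|\|v\|$. Moreover,
\begin{equation}\label{eq:reim}
\re\cB(v,v)=\|v\|^2-2k^2\|Vv\|_0^2,\qquad\im\cB(v,v)=-k\int_{\partial\Omega}\beta|v|^2 .
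\end{equation}
Let $U'$ be the dual of $U$, with norm $\|\cdot\|_\ast$, and define $B:U\to U'$ by $\langle Bu,v\rangle=b(u,v)$. The discrete problem has the form $Bu=F$.

\begin{assumption}\label{ass:K}
The operator $B$ is invertible. We set $K=\max\{1,\|B^{-1}\|_{U'\to U}\}$.
\end{assumption}

The stability assumptions of \cite{MASZ} give $K\lesssim1+kC_{\mathtt{stab}}$, where $C_{\mathtt{stab}}$ is the norm of the solution operator from $L^2$ to the energy space. We refer to $K\lesssim k$ as the nontrapping case. It holds, for example, for constant coefficients on a convex domain when $k^2h$ is small \cite{Mel}.

Since $b(\bar z,w)=\overline{b(z,\bar w)}-2\ii k\int_{\partial\Omega}\beta\bar zw$, the second identity in \eqref{eq:reim} yields
\begin{equation}\label{eq:conj}
\|B\bar z\|_\ast\lesssim\|Bz\|_\ast+\|Bz\|_\ast^{1/2}\|z\|^{1/2}\qquad\forall z\in U.
\end{equation}

\subsection{MS-GFEM}

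For a union of elements $\omega$, let $\widetilde\omega$ be the union of all elements that touch $\overline\omega$. Let $U(\omega)$ be the space of restrictions to $\omega$, and let $U_0(\omega)$ consist of the functions in $U$ that vanish outside $\omega$. We call $u$ \emph{harmonic} in $\omega$ if $b_\omega(u,w)=0$ for all $w\in U_0(\omega)$, and write $U_{\cB}(\omega)\subset U(\omega)$ for the space of such functions.

\begin{assumption}\label{ass:dd}
The subdomains $\omega_i$ and the oversampling domains $\oi\supset\omega_i$, $1\le i\le N$, are connected unions of elements. There is a length $H\ge h$ with the following properties.
\begin{itemize}
\item[(i)] The domains $H^{-1}\omega_i$ and $H^{-1}\oi$ are uniformly Lipschitz with diameters $\sim1$. The artificial boundary $\Sigma_i=\partial\oi\cap\Omega$ has measure $\gtrsim H^{d-1}$.
\item[(ii)] Each $\widetilde{\oi}$ meets a bounded number of the others.
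\item[(iii)] The functions $\chi_i\in W^{1,\infty}(\Omega)$ are supported in $\overline{\omega_i}$ and satisfy $0\le\chi_i\le1$, $\sum_i\chi_i=1$ and $|\nabla\chi_i|\lesssim H^{-1}$.
\end{itemize}
\end{assumption}

This is the generous overlap setting of \cite{MASZ}, with one common subdomain size. We denote by $\chi\circ u$ the nodal interpolant of $\chi u$, so that $\sum_i\chi_i\circ v=v$ on $U$. Elementwise scaling and the Friedrichs inequality give
\begin{align}
\|\chi_i\circ u\|&\lesssim\|u\|_{\omega_i}+H^{-1}\|u\|_{0,\omega_i},\label{eq:mult}\\
\|u\|_{0,\oi}&\lesssim H\|\nabla u\|_{0,\oi}+H^{1/2}\|u\|_{0,\Sigma_i}.\label{eq:fried}
\end{align}
By (ii), $\|\sum_iv_i\|^2\lesssim\sum_i\|v_i\|^2$ for $v_i\in U_0(\widetilde{\oi})$. By duality, the squared norms of the restrictions of $f\in U'$ to the spaces $U_0(\widetilde{\oi})$ have sum $\lesssim\|f\|_\ast^2$. We use these two facts without further comment.

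Let $E_i:U(\oi)\to U$ be the extension by zero nodal values, and set
\begin{equation}\label{eq:locnorm}
\|f\|_{\loc}^2=\sum_i\ \sup_{0\ne w\in U(\oi)}\frac{|\langle f,E_iw\rangle|^2}{\|w\|_{\oi}^2}.
\end{equation}
Scaling on the layer $\widetilde{\oi}\setminus\oi$ gives $\|E_iw\|_0\lesssim\|w\|_{0,\oi}$ and $\|E_iw\|^2\lesssim\|w\|^2_{\oi}+h^{-1}\|w\|^2_{0,\partial\oi}$. The multiplicative trace inequality then shows that
\begin{equation}\label{eq:ext}
\|E_iw\|\lesssim\mu_{\rm imp}\|w\|_{\oi},\qquad\|f\|_{\loc}\lesssim\mu_{\rm imp}\|f\|_\ast,\qquad\mu_{\rm imp}:=(kh)^{-1/2}\big(1+(kH)^{-1}\big)^{1/2}.
\end{equation}

\paragraph{Local solves.} Put $b_i(u,w)=b_{\oi}(u,w)-\ii k\int_{\Sigma_i}Vuw$. The \emph{impedance} local solve $\pi_iv\in U(\oi)$ is defined by
\[
b_i(\pi_iv,w)=b(v,E_iw)\qquad\forall w\in U(\oi).
\]
The \emph{Dirichlet} local solve $\pi_i^Dv$ is defined in the same way, with trial and test functions in $U_0(\oi)$. Unless stated otherwise, $\pi_i$ stands for either solve, and $\mu$ equals $\mu_{\rm imp}$ or $1$ accordingly. In both cases $v|_{\oi}-\pi_iv$ is harmonic in $\oi$. The error operator of one-level RAS is
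\begin{equation}\label{eq:T}
Tv=v-\sum_i\chi_i\circ\pi_iv=\sum_i\chi_i\circ(v-\pi_iv).
\end{equation}

\paragraph{Coarse space.} On each oversampling domain, consider the eigenproblem
\begin{equation}\label{eq:evp}
\phi\in U_{\cB}(\oi):\qquad(\chi_i\circ\phi,\chi_i\circ v)=\lambda\,(\phi,v)_{\oi}\qquad\forall v\in U_{\cB}(\oi),
\end{equation}
with eigenvalues $\lambda_{i,1}\ge\lambda_{i,2}\ge\dots$. Let $S_i$ be the span of the first $n_i\ge0$ eigenfunctions and $\Pi_i$ the orthogonal projection onto it. The \emph{tolerance} is $\rho=\max_i\lambda_{i,n_i+1}^{1/2}$, where $\lambda_{i,n_i+1}=0$ if all eigenfunctions are kept. Then
\begin{equation}\label{eq:tol}
\|\chi_i\circ(u-\Pi_iu)\|\le\rho\,\|u\|_{\oi}\qquad\forall u\in U_{\cB}(\oi).
\end{equation}
Our upper bounds use only \eqref{eq:tol}. They therefore also cover the version of \eqref{eq:evp} in \cite{MASZ} that has no $k^2$ term on the right-hand side.

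The coarse space $S$ is either the MS-GFEM space $S_n=\sum_i\chi_i\circ S_i$ or $S_n+\overline{S_n}$. Interior eigenfunctions can be chosen real, so the second choice adds functions only on subdomains at $\partial\Omega$. The Galerkin projection $\pi_Sv\in S$ is defined by $\cB(v-\pi_Sv,s)=0$ for all $s\in S$.

\subsection{Convergence theory of MS-GFEM}

In this subsection $kH\le c_0$ and $\rho\le1$, where $c_0\in(0,1)$ is a sufficiently small constant. Distances are measured in the norm $\|\cdot\|$.

\begin{lemma}\label{lem:approx}
Both local solves are well defined, and every $v\in U$ satisfies
\begin{align}
\dist(Tv,S)&\lesssim\rho\big(\|v\|+\mu\|Bv\|_\ast\big),\label{eq:a1}\\
\dist(v,S)&\lesssim\|Bv\|_\ast+\rho\|v\|.\label{eq:a2}
\end{align}
If $b(v,w)=k^2\int_\Omega V^2yw$ for some $y\in U$ and all $w\in U$, then
\begin{equation}\label{eq:a3}
\dist(v,S)\lesssim kH\|y\|+\rho\|v\|.
\end{equation}
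\end{lemma}

\begin{proof}
By \eqref{eq:fried}, for small $c_0$ and all $w\in U(\oi)$,
\[
(\re-\im)\,b_i(w,\bar w)\ge\|w\|_{\oi}^2-2k^2\|Vw\|_{0,\oi}^2+kV_{\min}\|w\|_{0,\Sigma_i}^2\ge\tfrac12\|w\|_{\oi}^2 .
\]
Thus both local problems are coercive, and \eqref{eq:ext} gives $\sum_i\|\pi_iv\|_{\oi}^2\lesssim\mu^2\|Bv\|_\ast^2$. Applying \eqref{eq:tol} to each term of \eqref{eq:T} proves \eqref{eq:a1}.

Next write $v=\sum_i\chi_i\circ\pi_i^Dv+T^Dv$, where $T^D$ is \eqref{eq:T} with Dirichlet solves. By \eqref{eq:mult} and \eqref{eq:fried} we have $\|\chi_i\circ\pi_i^Dv\|\lesssim\|\pi_i^Dv\|$. Together with \eqref{eq:tol} this gives
\[
\dist(v,S)\lesssim\Big(\sum_i\|\pi_i^Dv\|^2\Big)^{1/2}+\rho\|v\|,
\]
and \eqref{eq:a2} follows. In the situation of \eqref{eq:a3}, coercivity and \eqref{eq:fried} give
\[
\|\pi_i^Dv\|^2\lesssim k^2\|y\|_{0,\oi}\|\pi_i^Dv\|_0\lesssim kH\|y\|_{\oi}\|\pi_i^Dv\|,
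\]
which completes the proof.
\end{proof}

The next theorem replaces the quasi-optimality estimate used in \cite{MASZ}. Set
\begin{equation}\label{eq:eta}
\eta=1+\rho K\quad\text{if }S=\overline S,\qquad\eta=K^{1/2}\quad\text{otherwise}.
\end{equation}

\begin{theorem}\label{thm:coarse}
If $kH\le c_0$ and $\rho^2K\le c_0$, then $\pi_S$ is well defined, and for all $v\in U$
\[
\|B(v-\pi_Sv)\|_\ast\lesssim\dist(v,S),\qquad\|v-\pi_Sv\|\lesssim\eta\dist(v,S).
\]
\end{theorem}

\begin{proof}
Let $e\in U$ satisfy $\cB(e,s)=0$ for all $s\in S$, and put $r=\|Be\|_\ast$. Then
\begin{equation}\label{eq:orth}
|\cB(e,w)|\le r\dist(w,S)\qquad\forall w\in U.
\end{equation}

\emph{Step 1: $\|e\|\lesssim\eta r$.} Choose $g\in U'$ with $\|g\|_\ast=1$ and $\langle g,e\rangle=\|e\|$, and let $z=B^{-1}g$. Then $\|z\|\le K$. By the symmetry of $b$ and \eqref{eq:orth},
\[
\|e\|=\cB(e,\bar z)\le r\dist(\bar z,S).
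\]
If $S=\overline S$, then $\dist(\bar z,S)=\dist(z,S)\lesssim1+\rho K$ by \eqref{eq:a2}. Otherwise \eqref{eq:a2} and \eqref{eq:conj} give $\dist(\bar z,S)\lesssim K^{1/2}+\rho K\lesssim K^{1/2}$.

\emph{Step 2: $r\lesssim\dist(e,S)$.} Define $y\in U$ by
\[
\cB(y,w)+2k^2\int_\Omega V^2y\bar w=\cB(e,w)\qquad\forall w\in U.
\]
The form on the left is bounded, and by \eqref{eq:reim} its real part on the diagonal is $\|\cdot\|^2$. Hence $y$ exists, $\|y\|\sim r$, and $\re\cB(e,y)=\|y\|^2$. The difference $q=e-y$ solves $b(q,w)=2k^2\int_\Omega V^2yw$ for all $w\in U$. By \eqref{eq:a3} and Step~1,
\[
\dist(q,S)\lesssim kH\,r+\rho(\|e\|+r)\lesssim(kH+\rho\eta)\,r .
\]
Using \eqref{eq:orth} with $w=e$ and with $w=q$, we obtain
\[
r^2\lesssim|\cB(e,e)|+|\cB(e,q)|\lesssim r\dist(e,S)+(kH+\rho\eta)\,r^2 .
\]
Since $\rho\eta\le2\rho K^{1/2}\le2c_0^{1/2}$, the last term can be absorbed.

If $e\in S$, the two steps give $e=0$, so the coarse problem is uniquely solvable. Taking $e=v-\pi_Sv$, for which $\dist(e,S)=\dist(v,S)$, gives the estimates.
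\end{proof}

\section{MS-GFEM based two-level RAS methods}\label{sec:3}

\subsection{Iterative MS-GFEM}

One step of the method consists of the local solves followed by a coarse correction. As in \cite{MASZ}, the preconditioned operator $G=M^{-1}B$ and the error operator $\cE$ are
\begin{equation}\label{eq:G}
G=(I-T)+\pi_ST,\qquad\cE=I-G=(I-\pi_S)T .
\end{equation}
Both $\pi_iv$ and $\pi_Sv$ are computed from $Bv$, so \eqref{eq:G} defines the preconditioner $M^{-1}$. The errors of the Richardson iteration $u^{j+1}=u^j+M^{-1}(F-Bu^j)$ are $\cE^j(u-u^0)$.

\begin{theorem}\label{thm:galerkin}
Let $kH\le c_0$ and $\rho^2K\le c_0$, and define $\|v\|_\sharp^2=\|v\|^2+\mu^2\|Bv\|_\ast^2$. Then $\|\cE\|_\sharp\le\Lambda$, where
\begin{equation}\label{eq:rate}
\Lambda=C\big(\rho\mu+\rho^2K\big)\quad\text{if }S=\overline S,\qquad\Lambda=C\big(\rho\mu+\rho K^{1/2}\big)\quad\text{otherwise}.
\end{equation}
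In the energy norm, $\|\cE^j\|\lesssim\rho\mu\eta\,\Lambda^{j-1}$ for all $j\ge1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:coarse}, applied to $Tv$, and \eqref{eq:a1} give
\[
\|B\cE v\|_\ast\lesssim\rho\|v\|_\sharp,\qquad\|\cE v\|\lesssim\rho\eta\|v\|_\sharp .
\]
Hence $\|\cE\|_\sharp\lesssim\rho(\mu+\eta)$, which is \eqref{eq:rate}. For the last claim, apply the second inequality to $\cE^{j-1}v$ and use $\|v\|_\sharp\lesssim\mu\|v\|$.
\end{proof}

\begin{remark}
For $S=\overline S$ and $\rho\lesssim K^{-1}$ we recover \eqref{eq:old}, and the rate $\rho\mu$ persists up to $\rho\sim\mu/K$. For $S\ne\overline S$ the improvement over \eqref{eq:old} lies in the range of $\rho$. When $\mu\ll K^{1/2}$, our rate for that space does not improve on \eqref{eq:old} within the old range.
\end{remark}

\subsection{A stabilized two-level RAS preconditioner}

In this subsection we use impedance solves and allow any $H\gtrsim k^{-1}$. Constants may depend on a lower bound for $kH$, but not on an upper bound. As in \cite{MASZ}, we assume that the local problems are stable.

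\begin{assumption}\label{ass:Kloc}
Each form $b_i$ has inf-sup constant at least $1/K_{\loc}$ on $U(\oi)$ with respect to $\|\cdot\|_{\oi}$, where $K_{\loc}\ge1$.
\end{assumption}

In the notation of \cite{MASZ}, $K_{\loc}\lesssim1+k\max_iC_{\mathtt{stab},i}$. The locally nontrapping case is $K_{\loc}\lesssim kH$. From $v=\sum_i\chi_i\circ v$, \eqref{eq:mult} and Assumption~\ref{ass:Kloc} we get
\begin{equation}\label{eq:loc}
\|f\|_\ast\lesssim\|f\|_{\loc},\qquad\sum_i\|\pi_iv\|_{\oi}^2\le K_{\loc}^2\|Bv\|_{\loc}^2 .
\end{equation}

We make two changes to the method. First, on the left-hand side of \eqref{eq:evp} we use the inner product of the graph norm
\[
\tn{v}^2=\|v\|^2+(kH)^2\|Bv\|_{\loc}^2 .
\]
This eigenproblem involves only $\oi$ and its neighbours. We write $\varrho\le1$ for its tolerance and take $S=\sum_i\chi_i\circ S_i$. All that we need is
\begin{equation}\label{eq:tol2}
\tn{\chi_i\circ(u-\Pi_iu)}\le\varrho\,\|u\|_{\oi}\qquad\forall u\in U_{\cB}(\oi).
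\end{equation}
Assumption~\ref{ass:dd}(ii) gives $\tn{\sum_iv_i}^2\lesssim\sum_i\tn{v_i}^2$ for $v_i\in U_0(\oi)$.

Second, in \eqref{eq:G} we let $\pi_Sv$ be the minimizer over $s\in S$ of $\mathcal N(v-s)$, where
\begin{equation}\label{eq:N}
\mathcal N(e)^2=(kH)^2\|Be\|_{\loc}^2+\sup_{0\ne t\in S}\frac{|b(e,t)|^2}{\|Bt\|_{\loc}^2}.
\end{equation}
Since $\mathcal N$ is a Hilbert norm, the minimizer exists, is unique, and depends linearly on $v$.

To give the matrix form, let $\mathbf A_i$ be the matrix of $(\cdot,\cdot)_{\oi}$ and let the columns of $\mathbf Z$ be a basis of $S$. Put
\[
\mathbf W=\sum_i\mathbf E_i\mathbf A_i^{-1}\mathbf E_i^\top,\qquad\mathbf B_0=\mathbf Z^\top\mathbf B\mathbf Z,\qquad\mathbf N=(\mathbf{BZ})^\ast\mathbf W\mathbf{BZ}.
\]
The coarse correction for a residual $\mathbf f$ is $\mathbf{Zs}$, where
\[
\begin{pmatrix}\overline{\mathbf N}&\mathbf B_0\\\mathbf B_0^\ast&-(kH)^2\mathbf N\end{pmatrix}
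\begin{pmatrix}\mathbf y\\\mathbf s\end{pmatrix}
=\begin{pmatrix}\mathbf Z^\top\mathbf f\\-(kH)^2(\mathbf{BZ})^\ast\mathbf W\mathbf f\end{pmatrix}.
\]
This system couples only subdomains that have a common neighbour. Its right-hand side costs one positive definite solve per subdomain.

The analysis rests on the commutators $C_i:U(\oi)\to U'$ given by
\[
\langle C_iu,v\rangle=b(\chi_i\circ u,v)-b_{\oi}(u,\chi_i\circ v).
\]
They satisfy
\begin{equation}\label{eq:comm}
C_iu=B(\chi_i\circ u)\quad\forall u\in U_{\cB}(\oi),\qquad\sum_iC_i(z|_{\oi})=0\quad\forall z\in U.
\end{equation}
The factor $(kh)^{-1/2}$ from \eqref{eq:ext} does not appear in the following estimate.

\begin{lemma}\label{lem:comm}
For all $u_i\in U(\oi)$, we have $\big\|\sum_iC_iu_i\big\|_{\loc}^2\lesssim(kH)^{-2}\sum_i\|u_i\|_{\omega_i}^2$.
\end{lemma}

\begin{proof}
Only elements $\tau\subset\omega_i$ contribute to $\langle C_iu,v\rangle$. The contribution of $\tau$ does not change if a constant is subtracted from $\chi_i$, so we may replace $\chi_i$ on $\tau$ by a function of size $O(h/H)$. By inverse inequalities, the stiffness term contributes $\lesssim H^{-1}(\|u\|_{0,\tau}\|\nabla v\|_{0,\tau}+\|\nabla u\|_{0,\tau}\|v\|_{0,\tau})$. Since $kh\le1$, the mass and boundary terms contribute $\lesssim kH^{-1}\|u\|_{0,\tau}\|v\|_{0,\tau}$. Therefore
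\begin{equation}\label{eq:elem}
|\langle C_iu,v\rangle|\lesssim H^{-1}\sum_{\tau\subset\omega_i}\big(\|u\|_{0,\tau}\|\nabla v\|_{0,\tau}+\|u\|_\tau\|v\|_{0,\tau}\big).
\end{equation}

Take $v=E_jw$ with $\|w\|_{\omega_j^\ast}=1$. Then $\|v\|_0\lesssim k^{-1}$, so the second terms in \eqref{eq:elem} contribute $\lesssim(kH)^{-1}\|u\|_{\omega_i}$. The same bound holds for the first terms with $\tau\subset\omega_j^\ast$.

There remains the layer $L=\omega_i\cap(\widetilde{\omega_j^\ast}\setminus\omega_j^\ast)$, on which $\|\nabla v\|_{0,L}\lesssim(kh)^{-1/2}$ by \eqref{eq:ext}. Stein's extension theorem \cite{Stein}, after scaling, extends $u|_{\omega_i}$ to $\hat u\in H^1(\mathbb R^d)$ with
\[
\|\hat u\|_{0,\mathbb R^d}\lesssim\|u\|_{0,\omega_i},\qquad\|\nabla\hat u\|_{0,\mathbb R^d}\lesssim\|\nabla u\|_{0,\omega_i}+H^{-1}\|u\|_{0,\omega_i}.
\]
The layer is covered by a bounded number of strips of width $O(h)$ around Lipschitz graphs. Integrating the multiplicative trace inequality across these strips gives
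\[
\|u\|_{0,L}^2\lesssim h\,\|\hat u\|_{0,\mathbb R^d}\|\nabla\hat u\|_{0,\mathbb R^d}\lesssim hk^{-1}\|u\|_{\omega_i}^2 .
\]
So the layer also contributes $\lesssim(kH)^{-1}\|u\|_{\omega_i}$. Finally, $\langle C_iu,E_jw\rangle=0$ unless $\omega_i$ meets $\widetilde{\omega_j^\ast}$, and the lemma follows from Assumption~\ref{ass:dd}(ii).
\end{proof}

\begin{remark}
By \eqref{eq:comm} and Lemma~\ref{lem:comm}, $\tn{\chi_i\circ u}\lesssim\|u\|_{\omega_i}$ for harmonic $u$. The new eigenvalues are thus bounded by a constant times those of the restriction eigenproblem $(\phi,v)_{\omega_i}=\lambda(\phi,v)_{\oi}$ on $U_{\cB}(\oi)$, which is of the type introduced in \cite{BL}. One may also use that eigenproblem directly, with $\varrho\lesssim\max_i\lambda_{i,n_i+1}^{1/2}$. The original eigenproblem \eqref{eq:evp} gives \eqref{eq:tol2} with $\varrho\lesssim kH(kh)^{-1/2}\rho$.
\end{remark}

\begin{theorem}\label{thm:stab}
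Let $kH\gtrsim1$, and let Assumption~\ref{ass:Kloc} and \eqref{eq:tol2} hold with $\varrho\le1$. Define $\|v\|_\sharp^2=\|v\|^2+K_{\loc}^2\|Bv\|_{\loc}^2$. The error operator of the stabilized method satisfies
\begin{equation}\label{eq:rate2}
\|\cE\|_\sharp\le\Lambda:=C\,\frac{\varrho K_{\loc}+\varrho^2K}{kH}.
\end{equation}
In the energy norm, $\|\cE^j\|\lesssim K_{\loc}(kh)^{-1/2}\Lambda^j$.
\end{theorem}

\begin{proof}
Put $\Theta=K_{\loc}+\varrho K$. We first show that
\begin{equation}\label{eq:key}
\|e\|_\sharp\lesssim\frac{\Theta}{kH}\,\mathcal N(e)\qquad\forall e\in U.
\end{equation}
The bound for $K_{\loc}\|Be\|_{\loc}$ is immediate from \eqref{eq:N}. To bound $\|e\|$, choose $g$ with $\|g\|_\ast=1$ and $\langle g,e\rangle=\|e\|$, and let $z=B^{-1}g$.

Extend the restriction of $g$ to $U_0(\oi)$ to a functional $g_i$ on $U(\oi)$ with the same norm. Let $w_i\in U(\oi)$ solve $b_i(w_i,\cdot)=g_i$. Then $\sum_i\|w_i\|_{\oi}^2\lesssim K_{\loc}^2$, and $u_i=z|_{\oi}-w_i$ is harmonic in $\oi$. Define
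\[
t=\sum_i\chi_i\circ\Pi_iu_i\in S,\qquad q=\sum_i\chi_i\circ(u_i-\Pi_iu_i).
\]
By \eqref{eq:tol2}, $\tn q\lesssim\varrho(K+K_{\loc})\le\Theta$. By \eqref{eq:comm},
\[
z-t=\sum_i\chi_i\circ w_i+q,\qquad Bt=\sum_iC_iu_i-Bq=-\sum_iC_iw_i-Bq .
\]
Hence \eqref{eq:mult} and Lemma~\ref{lem:comm} give $\|z-t\|\lesssim\Theta$ and $\|Bt\|_{\loc}\lesssim\Theta/(kH)$. Using \eqref{eq:N} and \eqref{eq:loc},
\[
\|e\|=b(e,t)+b(e,z-t)\le\mathcal N(e)\|Bt\|_{\loc}+\|Be\|_\ast\|z-t\|\lesssim\frac{\Theta}{kH}\,\mathcal N(e).
\]
This proves \eqref{eq:key}.

For any $t\in S$ we have $|b(e,t)|\le\|e\|\|Bt\|_\ast\lesssim\|e\|\|Bt\|_{\loc}$, so $\mathcal N(e)\lesssim\tn e$. The minimization property, \eqref{eq:T}, \eqref{eq:tol2} and \eqref{eq:loc} now give
\[
\mathcal N(\cE v)\lesssim\inf_{s\in S}\tn{Tv-s}\lesssim\varrho\Big(\sum_i\|v-\pi_iv\|_{\oi}^2\Big)^{1/2}\lesssim\varrho\|v\|_\sharp .
\]
With \eqref{eq:key} this is \eqref{eq:rate2}. The last claim follows from $\|v\|\le\|v\|_\sharp\lesssim K_{\loc}(kh)^{-1/2}\|v\|$.
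\end{proof}

\subsection{Convergence of preconditioned GMRES}

We apply GMRES to $Gu=M^{-1}F$ and denote its residuals by $r_j$.

\begin{theorem}\label{thm:gmres}
In the setting of Theorem~\ref{thm:galerkin} or Theorem~\ref{thm:stab}, let $\Lambda<1$. Then
\[
\|G\|_\sharp\|G^{-1}\|_\sharp\le\frac{1+\Lambda}{1-\Lambda},
\]
and GMRES in the norm $\|\cdot\|_\sharp$ satisfies $\|r_j\|_\sharp\le\Lambda^j\|r_0\|_\sharp$. If GMRES uses an inner product norm with $c_1\|v\|_X\le\|v\|\le c_2\|v\|_X$, then
\[
\|r_j\|_X\le\frac{c_2}{c_1}\,\|\cE^j\|\,\|r_0\|_X ,
\]
where $\|\cE^j\|$ is bounded in the respective theorem.
\end{theorem}

\begin{proof}
The first claim follows from the Neumann series. GMRES minimizes the norm of $P(G)r_0$ over polynomials $P$ of degree at most $j$ with $P(0)=1$. The choice $P(z)=(1-z)^j$ gives $P(G)=\cE^j$.
\end{proof}

For the Euclidean norm $c_2/c_1\lesssim(kh)^{-1}$, so the prefactors cost at most logarithmically many extra iterations. Inserting the nontrapping bounds gives the following.

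\begin{corollary}\label{cor}
Let $K\lesssim k$.
\begin{itemize}
\item[(i)] Let $kH\sim1$ with $kH\le c_0$, and let $h\sim k^{-1-\gamma}$ with $0<\gamma\le1$. If $\rho^2k$ is sufficiently small, the preconditioner of \cite{MASZ} has the rate $\Lambda\lesssim\rho k^{1/2}$. If also $S=\overline S$, then $\Lambda\lesssim\rho k^{\gamma/2}+\rho^2k$.
\item[(ii)] Let $kH\gtrsim1$ and $K_{\loc}\lesssim kH$. The stabilized preconditioner has the rate $\Lambda\lesssim\varrho+\varrho^2/H$. In particular, $\Lambda\le\frac12$ for $\varrho\le cH^{1/2}$, with $c>0$ independent of $k$, $h$ and $H$.
\end{itemize}
\end{corollary}

For $H\sim\varrho\sim k^{-1}$, part (ii) gives $\Lambda\lesssim k^{-1}$ with impedance solves, in place of the rate $k^{-1+\gamma/2}$ in \cite{MASZ}. For fixed subdomains it gives a fixed tolerance.

\section{Examples Showing Sharpness}\label{sec:4}

We return to the method \eqref{eq:G} with the eigenproblem \eqref{eq:evp} and the Galerkin projection. The results of this section hold for both kinds of local solves and for both choices of $S$.

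\subsection{Arbitrary Coefficients}\label{sec:41}

Let $kH\le c_0$, with $c_0$ decreased if necessary. Start from a decomposition satisfying Assumption~\ref{ass:dd}, with partition of unity $\{\chi_i^0\}_{i=1}^N$, and keep all its eigenfunctions. Call the resulting coarse space $S^0$; its tolerance is zero.

Suppose that each $\chi_i^0$ has a flat top, as is the case for the usual partitions. More precisely, let $D_i$ be uniformly Lipschitz unions of elements, of diameter $\sim H$, such that $\widetilde{D_i}$ does not touch $\partial\Omega$ and $\chi_i^0=1$ on $\widetilde{D_i}$. Choose $\psi_i\in U_0(D_i)$ with $0\le\psi_i\le1$ and $|\nabla\psi_i|\lesssim H^{-1}$, such that $\psi_i=1$ on a union of elements $D_i'$ of volume $\gtrsim H^d$. Put $D=\bigcup_iD_i$ and $\psi=\sum_i\psi_i$, and define
\[
Jv=kH\,\psi\circ v\in U_0(D).
\]
By \eqref{eq:mult}, $\|Jv\|\lesssim\|v\|$.

For $0<\varepsilon\le\frac12$, add the $N$ subdomains $\omega_{N+i}=\omega_{N+i}^\ast=D_i$ and set
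\begin{equation}\label{eq:family}
\chi_{N+i}=\varepsilon kH\psi_i,\qquad\chi_i=\chi_i^0-\chi_{N+i}=(1-\varepsilon kH\psi)\chi_i^0 .
\end{equation}
Keep all eigenfunctions on the old subdomains and none on the new ones. Assumption~\ref{ass:dd} holds uniformly in $\varepsilon$, and
\begin{equation}\label{eq:Seps}
\rho\lesssim\varepsilon,\qquad S=(I-\varepsilon J)S^0 .
\end{equation}

The preconditioned operator can be inverted explicitly on a large subspace. Let $\cH\subset U$ consist of the functions that are harmonic in every $\widetilde{D_i}$. It contains $S^0$ and is closed under conjugation. Thus $\cB(x,\sigma)=\cB(\sigma,x)=0$ for $x\in\cH$ and $\sigma\in U_0(D)$. Since $\cB(\sigma,\sigma)\gtrsim\|\sigma\|^2$, the sum $W=\cH\oplus U_0(D)$ is direct, and $\|x\|+\|\sigma\|\lesssim\|x+\sigma\|$.

For $x\in U$, define $q_x\in U'$ by $\langle q_x,v\rangle=b(Jx,Jv)$, and put $Lx=\pi_{S^0}B^{-1}q_x$. Equivalently, $Lx\in S^0$ satisfies
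\begin{equation}\label{eq:L}
\cB(Lx,t)=\cB(Jx,Jt)\qquad\forall t\in S^0 .
\end{equation}
Theorem~\ref{thm:coarse} and \eqref{eq:a2}, applied to $S^0$, show that $L$ is well defined and that
\begin{equation}\label{eq:Lapprox}
\|Lx-B^{-1}q_x\|\lesssim K^{1/2}\|x\| .
\end{equation}

\begin{lemma}\label{lem:inverse}
Suppose that the coarse problem on $S$ is uniquely solvable. Define $R:W\to W$ by
\[
R(x+\sigma)=x+\sigma+\varepsilon Jx+\varepsilon^2Lx,\qquad x\in\cH,\quad\sigma\in U_0(D).
\]
Then $GR=I$ on $W$.
\end{lemma}

\begin{proof}
Let $e=\varepsilon Jx+\varepsilon^2Lx$ and $u=x+\sigma+e$. We must show that $\cE u=e$.

The component of $u$ in $\cH$ is $y=x+\varepsilon^2Lx$. Both kinds of local solve on $D_i$ annihilate $\cH$ and reproduce the restrictions of functions in $U_0(D)$. Hence $u-\pi_{N+i}u=y$ on $D_i$. The terms of \eqref{eq:T} from the old subdomains lie in $S$, so $Tu\in\varepsilon Jy+S$. Moreover,
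\[
e-\varepsilon Jy=(I-\varepsilon J)\varepsilon^2Lx\in S,
\]
and therefore $e\in Tu+S$. For $t\in S^0$, the orthogonality of $\cH$ and $U_0(D)$ and \eqref{eq:L} give
\[
\cB(e,t-\varepsilon Jt)=\varepsilon^2\cB(Lx,t)-\varepsilon^2\cB(Jx,Jt)=0 .
\]
By \eqref{eq:Seps}, $e=(I-\pi_S)Tu$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $K$ exceed a sufficiently large constant. For the decomposition \eqref{eq:family}, whenever $G$ is defined and invertible,
\[
\|G^{-1}-I\|\gtrsim\varepsilon+\varepsilon^2K\gtrsim\rho+\rho^2K .
\]
\end{theorem}

\begin{proof}
The Poincar\'e inequality gives $\|z\|_{0,\omega_i}\lesssim H\|\nabla z\|_{0,\omega_i}+\|z\|_{0,D_i'}$. Since $z=\psi\circ z$ on $D_i'$, the Friedrichs inequality on $D_i$ then yields $k\|z\|_0\lesssim kH\|z\|+\|Jz\|$. For small $kH$, \eqref{eq:reim} implies
\begin{equation}\label{eq:obs}
\|z\|\lesssim\|Bz\|_\ast+\|Jz\|\qquad\forall z\in U.
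\end{equation}

Choose $z_0$ with $\|Bz_0\|_\ast=1$ and $\|z_0\|=K$. By \eqref{eq:a2} there is $z\in S^0$ with $\|z-z_0\|\lesssim1$. Thus $\|Bz\|_\ast\lesssim1$, and \eqref{eq:obs} gives $\|z\|\sim\|Jz\|\sim K$. Take $x=\bar z\in\cH$. Then
\[
\|B^{-1}q_x\|\gtrsim|b(B^{-1}q_x,z)|=\cB(Jz,Jz)\gtrsim K^2,
\]
so $\|Lx\|\gtrsim K\|x\|$ by \eqref{eq:Lapprox}. Lemma~\ref{lem:inverse} gives $G^{-1}x-x=\varepsilon Jx+\varepsilon^2Lx$, where the two terms lie in $U_0(D)$ and $\cH$, respectively. Hence
\[
\|G^{-1}x-x\|\gtrsim\varepsilon\|Jx\|+\varepsilon^2\|Lx\|\gtrsim(\varepsilon+\varepsilon^2K)\|x\| .\qedhere
\]
\end{proof}

If $\|\cE\|<1$, then $\|G^{-1}-I\|\le\|\cE\|/(1-\|\cE\|)$. Theorem~\ref{thm:lower} therefore implies
\[
\|\cE\|\gtrsim\min\{1,\rho+\rho^2K\}.
\]
For Dirichlet solves and $S=\overline S$, this matches both terms of \eqref{eq:rate}. Also $\|G\|\ge1$, because $G$ is the identity on $U_0(D)$. So the energy-norm condition number of $G$ is unbounded if $\varepsilon^2K$ is.

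\subsection{Constant-coefficient Example}

A large condition number does not by itself slow down GMRES, so we prove a separate lower bound. Let $\Omega=(0,1)^d$, $A=I$ and $V=\beta=1$. Divide $\Omega$ into congruent cubes $Q_i$ of side $\sim H$, resolved by the mesh. In the construction of Section~\ref{sec:41}, take $D_i\subset Q_i$ and let the $\psi_i$ be translates of one another.

\begin{theorem}\label{thm:stagnation}
Consider a sequence of such problems and decompositions \eqref{eq:family} with
\[
k\to\infty,\qquad kH\to0,\qquad k^{p+1}h^p\to0,\qquad K\lesssim k,\qquad\varepsilon^2k\to\infty,
\]
where the limits may be approached arbitrarily slowly. Fix $j\ge1$. For all sufficiently large $k$, either the coarse problem is singular, or there is an initial residual $r_0\ne0$ for which GMRES in the energy norm satisfies $\|r_j\|\ge\frac12\|r_0\|$.
\end{theorem}

\begin{proof}
Assume that the coarse problems are solvable. Define $\mathcal M:U\to U'$ by $\langle\mathcal Mu,v\rangle=\int_\Omega uv$, and put $Y=kB^{-1}\mathcal M$. Since $K\lesssim k$, we have $\|Yu\|\lesssim k\|u\|_0\le\|u\|$.

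\emph{Step 1: $R$ is close to a multiple of $Y$.} Let $u_i$ be the mean of $u$ over $Q_i$. By \eqref{eq:mult} and the Poincar\'e inequality,
\[
\|Ju-kHu_i\psi_i\|_{Q_i}\lesssim kH\|u\|_{Q_i},\qquad\|kHu_i\psi_i\|_{Q_i}\lesssim\|u\|_{Q_i}.
\]
With $\theta=H^2\|\nabla\psi_1\|_0^2/|Q_1|\sim1$, we have $H^2b(\psi_i,\psi_i)=\theta|Q_i|\,(1+O(k^2H^2))$. Also,
\[
\Big|\int_{Q_i}uv-|Q_i|u_iv_i\Big|\lesssim H^2\|u\|_{Q_i}\|v\|_{Q_i}.
\]
Summing over the cubes gives $\|q_u-\theta k^2\mathcal Mu\|_\ast\lesssim kH\|u\|$. By \eqref{eq:Lapprox},
\[
\|(\theta k)^{-1}Lx-Yx\|\lesssim(kH+k^{-1/2})\|x\| .
\]
For $\sigma\in U_0(D)$, the Friedrichs inequality gives $\|Y\sigma\|\lesssim kH\|\sigma\|$. Setting $a=\theta\varepsilon^2k\to\infty$, we conclude from the definition of $R$ that
\begin{equation}\label{eq:RY}
\|a^{-1}Ru-Yu\|\le o(1)\,\|u\|\qquad\text{uniformly for }u\in W.
\end{equation}

\emph{Step 2: wave packets.} Fix $0\ne\alpha\in C_c^\infty(\Omega)$. For $0\le l\le j$ let
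\[
\alpha_l=(-2\ii\partial_1)^{j-l}\alpha,\qquad v_l=k^{-1}\alpha_l\,e^{\ii kx_1}.
\]
Then $(-\Delta-k^2)v_{l+1}=kv_l+O(k^{-1})$ and $(-\Delta-k^2)v_0=O(1)$ in $L^2(\Omega)$. The interpolants $w_l\in U$ of $v_l$ satisfy $\|w_l-v_l\|\lesssim(kh)^p$. Hence
\[
\|Bw_{l+1}-k\mathcal Mw_l\|_\ast\lesssim(kh)^p+k^{-2},\qquad\|Bw_0\|_\ast\lesssim(kh)^p+k^{-1}.
\]
The first bound gives $\|w_{l+1}-Yw_l\|\to0$. The second, with \eqref{eq:a2}, gives $y_0\in S^0\subset W$ with $\|y_0-w_0\|\to0$. By \eqref{eq:RY} and induction, the functions $y_l=(a^{-1}R)^ly_0$ satisfy $\|y_l-v_l\|\to0$. Consequently,
\[
(y_l,y_m)\to2\int_\Omega\alpha_l\overline{\alpha_m}\qquad(0\le l,m\le j).
\]
The limiting Gram matrix is nonsingular, as one sees by taking Fourier transforms.

Take $r_0=y_j$, which is the initial residual for $u^0=0$ and $F=BRy_j$. By Lemma~\ref{lem:inverse}, $G^lr_0=a^{-l}y_{j-l}$. Thus $\|r_j\|$ is the distance from $y_j$ to the span of $y_0,\dots,y_{j-1}$, and
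\begin{equation}\label{eq:limit}
\frac{\|r_j\|}{\|r_0\|}\to\min_P\frac{\|P(\partial_1)\alpha\|_0}{\|\alpha\|_0},
\end{equation}
where the minimum is over polynomials $P(t)=1+\sum_{l=1}^jc_lt^l$.

\emph{Step 3: choice of $\alpha$.} Let $\zeta\in C_c^\infty(\Omega)$ have $\|\zeta\|_0=1$. Put
\[
\alpha(x)=\zeta(x)+\tfrac12n^{d/2}\zeta\big(n(x-x^\ast)\big),
\]
with $x^\ast\in\Omega\setminus\operatorname{supp}\zeta$ and $n$ so large that the two terms have disjoint supports in $\Omega$. Then $\|\alpha\|_0^2=\frac54$ and
\[
\|P(\partial_1)\alpha\|_0^2=\|P(\partial_1)\zeta\|_0^2+\tfrac14\|P(n\partial_1)\zeta\|_0^2 .
\]
Suppose this quantity is at most $1$. Since $\zeta,\partial_1\zeta,\dots,\partial_1^j\zeta$ are linearly independent, the second term forces $|c_l|\le Cn^{-l}$, with $C$ depending only on $\zeta$ and $j$. The first term is then at least $1-O(n^{-1})$. For large fixed $n$, the limit in \eqref{eq:limit} therefore exceeds $\frac12$.
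\end{proof}

The tolerance in this family is $\rho\lesssim\varepsilon$. For Dirichlet solves, and for impedance solves with $\mu\lesssim k^{1/2}$, Theorem~\ref{thm:galerkin} gives a uniform rate in the same family once $\varepsilon^2k$ is small. So $k^{-1/2}$ is the exact order of the largest tolerance that guarantees bounded GMRES iteration counts over all admissible decompositions.

\subsection{Resonant Subdomain Example}

Finally, we show that the smallness of $kH$ cannot be omitted from Theorem~\ref{thm:coarse}.

\begin{proposition}\label{prop:singular}
Let $\Omega=(0,1)^d$, $A=I$ and $V=\beta=1$. There are arbitrarily large $k$, arbitrarily fine meshes, and decompositions satisfying Assumption~\ref{ass:dd} with $kH\sim1$ and $\rho=0$, for which the Galerkin coarse problem is singular.
\end{proposition}

\begin{proof}
Let $1/\ell$ be a large integer. Take a mesh that resolves the lattice of cubes of side $\ell$ and is symmetric under reflection in their faces. Let $D$ be a lattice cube near the centre of $\Omega$. Let $(k^2,\phi)$ be the first eigenpair of the finite element Dirichlet Laplacian on $D$, so that $k\ell\to\pi\sqrt d$ as $h/\ell\to0$. We regard $\phi$ as an element of $U_0(D)$.

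Extend $\phi|_D$ by odd reflections to $u\in U$. If $w\in U$ vanishes on $\partial\Omega$, folding the cubes onto $D$ gives $b(u,w)=b_D(\phi,\hat w)$. Here $\hat w$ is the signed sum of the reflected pieces of $w$. It vanishes on $\partial D$, so $b(u,w)=0$. Thus $u$ is harmonic in every interior subdomain.

Take a decomposition with $H\sim\ell$ in which $\omega_1^\ast$ is interior and $\chi_1=1$ on $\widetilde D$. Let $0\le\sigma\le1$ be supported in $\widetilde D$, equal to $1$ on $\overline D$, and zero at all other nodes, with $|\nabla\sigma|\lesssim h^{-1}$. Replace the first subdomain by two copies of it, with weights
\[
\chi_\pm=\tfrac12\chi_1\pm\frac{h}{2H}\,\sigma .
\]
Assumption~\ref{ass:dd} still holds. Keep all eigenfunctions, so that $\rho=0$. Then
\[
\frac hH\,\phi=\chi_+\circ u-\chi_-\circ u\in S .
\]
All weights are constant on $\overline D$, so every $s\in S$ and its conjugate are harmonic in $D$. Hence $\cB(\phi,s)=0$ for all $s\in S$.
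\end{proof}

\section{Conclusions}\label{sec:5}

The stability of the MS-GFEM coarse problem is governed by $\rho^2K$ rather than by $\rho K$. This gives uniform convergence of the two-level RAS preconditioner with a tolerance of order $k^{-1/2}$ in nontrapping media, and no larger order is possible under the same hypotheses. A stabilized coarse solve extends the theory to subdomains of any size. It removes the mesh size from the rate and, without trapping, needs only a tolerance of order $H^{1/2}$.

Three questions remain open. First, for impedance solves with the Galerkin coarse problem, the rate still contains the additive term $\rho(kh)^{-1/2}$. It does not affect the threshold when $kh\gtrsim K^{-1}$, but we have removed it only for the stabilized method. Second, the examples of Section~\ref{sec:4} use specially chosen partitions of unity and numbers of eigenfunctions. They show that the general theorems are sharp in the senses stated, and do not exclude better behaviour for a particular standard partition. Third, we have not shown that $\varrho\lesssim H^{1/2}$ is necessary for the stabilized method.

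\end{document}
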